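\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{fact}[defn]{Fact}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{exa}[defn]{Example}

\newcommand{\R}{\mathcal{R}}
\newcommand{\sy}[1]{\mathsf{#1}}
\newcommand{\tr}[1]{\llbracket #1\rrbracket}
\newcommand{\Id}[1]{\mathsf{I}(#1)}
\newcommand{\Live}{\mathsf{Live}}
\newcommand{\pat}{\mathsf{pat}}
\newcommand{\ured}{\to_{U}}
\newcommand{\tred}{\Rightarrow}
\newcommand{\sred}{\Rightarrow_{\mathsf{s}}}
\newcommand{\pred}{\rightrightarrows}

\title{On confluence and one-step closedness:\\ L\'evy's problem for non-erasing systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

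\begin{abstract}
We consider left-linear term rewriting systems in which the two members of each critical pair are at most one step apart, in either direction. Whether such systems are confluent is a question of L\'evy, on the RTA list of open problems since 1991. We answer it positively for all finite non-erasing systems, with no assumption on termination, on duplication, or on the position of the closing step. The proof unfolds terms into possibly infinite trees, on which a form of surface reduction satisfies a strip lemma. For erasing systems the question remains open.
\end{abstract}

\section{Introduction}

There are two classical routes to confluence. When a system terminates, it is enough to join its critical pairs \cite{KB70}. When it is left-linear and its rules do not overlap, one can dispense with termination and reason on parallel steps \cite{Rosen73}. Calculi that model programming languages often fall between the two cases: they have diverging terms, and their rules do overlap.

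\paragraph{Overlaps in the Computational Core.}
An instance is the \emph{computational core}, whose rewriting theory has been developed by Faggian, Guerrieri, de'Liguoro and Treglia \cite{FGLT}. Its rules $\beta_c$, $\sy{id}$ and $\sigma$ come from the monadic laws. Here are two of their overlaps, where $V$ is an abstraction:
\begin{align*}
V((\lambda x.M)\,!W) &\to_\sigma (\lambda x.VM)\,!W \to_{\beta_c} V(M[W/x]) \leftarrow_{\beta_c} V((\lambda x.M)\,!W)\\
V((\lambda x.!x)M) &\to_\sigma (\lambda x.V\,!x)M \to_{\beta_c} VM \leftarrow_{\sy{id}} V((\lambda x.!x)M).
\end{align*}
In both cases a root step competes with an inner step, and a single step closes the diagram, going \emph{from the outer reduct to the inner one}. In \cite[Sect.~5]{FGLT} such diagrams are handled by commutation arguments tailored to the three rules. One would like to have a general principle instead. But whether diagrams of this shape guarantee confluence is a long-standing question, already for first-order terms.

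\paragraph{L\'evy's Problem.}
Let $t\leftarrow w\to s$ be a critical peak, with inner reduct $t$ and outer reduct $s$, and write $\pred$ for a parallel step. Huet \cite{Huet80} proved that a left-linear system is confluent if $t\pred s$ for all such peaks. In Problem~13 of the RTA list \cite{DJK91}, L\'evy asks whether any of the following conditions is sufficient as well:
\[
\text{(L1)}\ \ s\pred t \qquad\quad \text{(L2)}\ \ s\to^= t \qquad\quad \text{(L3)}\ \ s\to^= t \ \text{ or }\ t\to^= s.
\]
In (L3) the direction may depend on the peak. The list singles out (L3), and observes that a counterexample would have to be non-terminating and not right-linear. The partial answers we know of constrain either the position of the closing step \cite{OO97,OO04} or the use of duplicating rules in it \cite{OH14,HNOO19}.

\subsection{Content and Contributions}

We prove that (L3), and hence (L2), implies confluence for \emph{every finite, left-linear, non-erasing system} (Theorem~\ref{thm:main}). The hypotheses are decidable. The closing steps may duplicate subterms, and may occur at any position.

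\paragraph{Surface Reduction.}
With Huet's condition, a parallel step remains a parallel step when it is projected over another one. With (L3) it may become a reduction of any length, so we need a larger class of reductions that is stable under projection. We take the idea from \emph{surface reduction} \cite{Simpson05,FGLT}, which is well behaved because whatever can be duplicated lies under a $!$, where it is not reduced. First-order terms have no $!$, so we let the surface be part of the data: it is a set of positions, and each step may keep on it at most one copy of what it duplicates.

\paragraph{Terms versus Trees.}
On plain terms this class is not stable, because a closing step may duplicate a reducible \emph{ground} subterm of a critical pair. We remove such subterms by unfolding them. Given a conversion, a minimality argument yields a finite ground system whose limits are possibly infinite trees with no redex in their finite ground subtrees. Condition (L3) carries over to these trees, and confluence carries back to terms.

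\paragraph{Scope.}
Our result does not settle all of L\'evy's problem. Condition (L1) remains open, and so does the case of erasing rules that take part in non-trivial overlaps or in closing them. The computational core itself, which has binders and erasure, is not an instance of the theorem.

\paragraph{A Roadmap.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:closed} states the \textbf{main theorem} and illustrates the obstacles. Section~\ref{sec:unfold} builds the \textbf{unfolding} of terms into trees, and Section~\ref{sec:trees} transfers \textbf{reduction} to trees. Section~\ref{sec:surface} proves the \textbf{strip lemma} for surface reduction, from which Section~\ref{sec:confluence} derives \textbf{confluence}. Section~\ref{sec:concl} discusses erasure and related work.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{BN98,Terese} for the standard material below.

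\subsection{Basics on Rewriting}

Given a relation $\to$, we write $\to^=$ for its reflexive closure and $\to^*$ for its reflexive-transitive closure. We write $u\leftrightarrow^= v$ if $u\to^= v$ or $v\to^= u$. The relation is \emph{quasi-diamond} if $t_1\leftarrow t\to t_2$ implies $t_1=t_2$ or $t_1\to\cdot\leftarrow t_2$.

\begin{fact}[Diamonds and strips]\label{fact:ars}\hfill
\begin{enumerate}
\item A quasi-diamond relation is confluent, and an element with a normal form has no infinite reduction sequence \cite{Newman42}.
\item If ${\leftarrow}\cdot{\to^*}\ \subseteq\ {\to^*}\cdot{\leftarrow^*}$, then $\to$ is confluent.
\end{enumerate}
\end{fact}

\subsection{Basics on Term Rewriting}

Terms are finite first-order terms. A term is \emph{ground} if it has no variables, and \emph{linear} if no variable occurs twice in it. We write $u|_p$ for the subterm of $u$ at position $p$, and $u[v]_p$ for its replacement by $v$. The \emph{depth} of $p$ is its length $|p|$. We write $p\le q$ if $p$ is a prefix of $q$, and call $p,q$ \emph{disjoint} if neither is a prefix of the other. A \emph{function position} is one that does not hold a variable.

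A \emph{rule} $\ell\to r$ is a pair of terms where $\ell$ is not a variable and contains all variables of $r$. It is \emph{left-linear} if $\ell$ is linear, and \emph{non-erasing} if $\ell$ and $r$ have the same variables. A \emph{system} $\R$ is a set of rules. A \emph{root step} is an instance $\ell\sigma\mapsto r\sigma$ of a rule, and a \emph{step at $p$} has the form $u[\ell\sigma]_p\to u[r\sigma]_p$.

\paragraph{Critical Pairs.}
Let $\ell\to r$ and $\ell'\to r'$ be rules, renamed apart. Let $q$ be a function position of $\ell$, and $\mu$ a most general unifier of $\ell|_q$ and $\ell'$, involving only their variables. Then
\[ (\ell\mu)[r'\mu]_q \leftarrow \ell\mu \to r\mu \]
is a \emph{critical peak}. Its endpoints, the \emph{inner} and the \emph{outer} reduct, form a \emph{critical pair}, which is \emph{trivial} if they are equal. Whenever a term has a step at $p$ by $\ell\to r$ and a step at $pq$, with $q$ a function position of $\ell$, the two steps are an instance of a critical peak, placed at $p$.

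\section{One-Step Closed Systems}\label{sec:closed}

\begin{defn}[One-step closedness]
A system is \emph{one-step closed} if $t\leftrightarrow^= s$ for each of its critical pairs $(t,s)$.
\end{defn}

This is condition (L3). The next four sections are devoted to the following result.

\begin{thm}[Confluence]\label{thm:main}
Every finite, left-linear, non-erasing, one-step closed system is confluent.
\end{thm}

The bound of one step cannot be relaxed, as a standard example shows.

\begin{exa}[Two steps are too many]
Take $\sy f(\sy b)\to\sy g(\sy c)$, $\sy g(\sy c)\to\sy f(\sy b)$, $\sy b\to\sy a$ and $\sy c\to\sy d$. In both non-trivial critical pairs the outer reduct reaches the inner one in two steps. Yet $\sy f(\sy b)$ has the two normal forms $\sy f(\sy a)$ and $\sy g(\sy d)$.
\end{exa}

The next two systems satisfy the hypotheses of the theorem. They exhibit the phenomena that the proof has to deal with.

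\begin{exa}[Closing steps duplicate]\label{ex:dup}
Take the rules
\begin{gather*}
\sy b\to\sy c \qquad \sy h(\sy b,\sy b,\sy b)\to\sy d(\sy b)\\
\sy d(x)\to\sy h(\sy c,x,x)\qquad \sy d(x)\to\sy h(x,\sy c,x)\qquad \sy d(x)\to\sy h(x,x,\sy c)
\end{gather*}
and all the rules that permute the arguments of $\sy h(x,y,z)$. Project the parallel step $\sy h(\sy b,\sy b,\sy b)\pred\sy h(\sy c,\sy c,\sy c)$ over the step to $\sy d(\sy b)$, by closing the overlap in the first argument. We obtain
\[\sy d(\sy b)\to\sy h(\sy c,\sy b,\sy b)\pred\sy h(\sy c,\sy c,\sy c).\]
This reduction duplicates $\sy b$ and then works in both copies, although the peak involved no duplication.
\end{exa}

\begin{exa}[Closing steps descend forever]\label{ex:descend}
Take $\sy a\to\sy f(\sy a)$, $\sy b\to\sy f(\sy b)$, $\sy f(\sy a)\to\sy f(\sy b)$ and $\sy f(\sy b)\to\sy f(\sy f(\sy a))$. Let us try to remove the ground redexes $\sy a$ and $\sy b$ from the step $\sy f(\sy a)\to\sy f(\sy b)$, by contracting them in the source and closing the resulting peak. We obtain in turn
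\[\sy f^2(\sy a)\leftarrow\sy f(\sy b),\qquad \sy f^2(\sy a)\to\sy f^2(\sy b),\qquad \sy f^3(\sy a)\leftarrow\sy f^2(\sy b),\qquad\dots\]
The step never disappears. It keeps changing direction, and moves to ever greater depth.
\end{exa}

\paragraph{Notation.}
Until the end of the proof of Theorem~\ref{thm:main}, $\R$ is a system that satisfies its hypotheses, and $\to$ is its reduction. We let $H$ be the greatest depth of a position in a left-hand side of $\R$.

\section{Unfolding Terms into Trees}\label{sec:unfold}

\subsection{Saturated Congruences}

We first confine a given conversion to a finitely generated congruence that also accounts for closing steps.

\begin{defn}[Presentation, saturation]
A \emph{presentation} is a finite set $E$ of ground root steps. It generates a congruence $\approx_E$ on ground terms. A congruence $\approx$ is \emph{saturated} if, for every ground step $u\to v$ at a position $p$,
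\[u\approx v \quad\text{implies}\quad u|_p\approx v|_p.\]
\end{defn}

\begin{lem}[Saturation]\label{lem:sat}
If $M$ and $N$ are convertible ground terms, there is a presentation $E$ such that $\approx_E$ is saturated and $M\approx_E N$.
\end{lem}
\begin{proof}
Let $E_0$ consist of the root steps used in a conversion between $M$ and $N$. They are ground, since $\R$ is non-erasing. Let $X$ be the finite set of subterms of their sides. Call a presentation $E\supseteq E_0$ \emph{tight} if every subterm of a side of $E$ is $\approx_E$-equivalent to an element of $X$. The presentation $E_0$ is tight. Choose a tight $E$ that splits $X$ into as few classes as possible.

Let $Y$ be the set of ground terms all of whose subterms are equivalent to elements of $X$. It contains the sides of $E$. It is closed under $\approx_E$: after replacing a side of $E$ by the opposite side, each subterm either lies within the new side or is equivalent to an old subterm.

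Suppose that $u\to v$ at $p$, with $u\approx_E v$ but $u|_p\not\approx_E v|_p$. Let $q$ be the longest prefix of $p$ with $u|_q\approx_E v|_q$. Then $q\ne p$, and $u|_q$, $v|_q$ have two corresponding arguments that are not equivalent. So an $E$-conversion between them has a step at the root, whence $u|_q,v|_q\in Y$. Adding $u|_p\mapsto v|_p$ to $E$ then gives a tight presentation that merges two classes of $X$, a contradiction.
\end{proof}

\subsection{A Minimal Unfolding}

Fix a saturated congruence $\approx$ that has a presentation, and let $k$ be the least cardinality of a presentation of it.

\begin{defn}[Unfolding]
An \emph{unfolding} is a pair $(E,U)$ such that
\begin{itemize}
\item $E$ is a presentation of $\approx$ of cardinality $k$;
\item $U\subseteq E$, and the left side of an element of $U$ is never a subterm of the left side of another one.
\end{itemize}
Its \emph{weight} is the list of the sizes of the left sides in $U$, in non-decreasing order, padded with $\infty$ to length $k$.
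\end{defn}

Unfoldings exist, as $U$ may be empty. From now on \textbf{we fix an unfolding $(E,U)$ of lexicographically least weight}.

We regard $U$ as a ground system, acting on all terms, so that ${\ured}\subseteq{\to}$. The proper subterms of a $U$-redex are $U$-normal. Hence the $U$-redexes in a term are pairwise disjoint, each of them stays in place until it is contracted, and $\ured$ is quasi-diamond.

\begin{defn}[Dead and live terms]
A term is \emph{dead} if it is ground and has a $U$-normal form. Otherwise it is \emph{live}.
\end{defn}

By Fact~\ref{fact:ars}, $U$-steps preserve both properties. Moreover, a dead term has finitely many $U$-reducts, and all its subterms are dead.

\begin{lem}[Productivity]\label{lem:prod}
For every $n$, a $U$-sequence has finitely many steps at depth at most $n$.
\end{lem}
\begin{proof}
By induction on $n$, it suffices to consider root steps. If there were infinitely many, some left side $h$ would recur:
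\[h\mapsto e\ured^* h.\]
Take the first return to $h$. Since $h$ has an infinite $U$-sequence, it is live. The element $h\mapsto e$ of $U$ is not used at the root in $e\ured^* h$. It is not used below the root either: every argument reaches a $U$-normal form before the next root step or the final $h$, so all the redexes contracted below the root are dead. Thus $E\setminus\{h\mapsto e\}$ still generates $\approx$, against the minimality of $k$.
\end{proof}

A term is \emph{rigid} if it is $U$-normal or has a live immediate subterm. It is \emph{$n$-rigid} if all its subterms at depth at most $n$ are rigid. Note that a rigid term is not a $U$-redex, and that a dead rigid term is $U$-normal. A $U$-sequence is \emph{fair} if every $U$-redex occurring in one of its terms is eventually contracted.

\begin{lem}[Rigidity and fairness]\label{lem:rigid}\hfill
\begin{enumerate}
\item The $U$-reducts of an $n$-rigid term are $n$-rigid, and are reached by steps at depth greater than $n$.
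\item Every term has an $n$-rigid $U$-reduct.
\item If a $U$-sequence from $u$ is fair, every $U$-reduct of $u$ $U$-reduces to one of its terms. In particular, its terms are eventually $n$-rigid.
\end{enumerate}
\end{lem}
\begin{proof}
Point~1 holds because $U$-steps preserve liveness.

For Point~2, suppose that the term is not rigid. Then its immediate subterms are dead, and we normalize them. The result is $U$-normal or a $U$-redex. In the latter case we contract it and start again. By Lemma~\ref{lem:prod} we reach a rigid term, and we conclude by induction on $n$.

For Point~3, let $u\ured u'$. The fair sequence contracts the same redex at some point, and its earlier steps are at disjoint positions. Moving that step to the front gives a fair sequence from $u'$ that merges with the given one. We conclude by induction on the length of the reduction from $u$.
\end{proof}

\subsection{Ideals and Trees}

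The limit of a fair $U$-sequence is a possibly infinite tree. To be able to come back from trees to finite terms, we add labels to its nodes.

\begin{defn}[Ideal]
The \emph{ideal} of a ground term $u$ is
\[\Id u=\{\,w \mid w\to^* u' \text{ for some $U$-reduct $u'$ of } u\,\}.\]
\end{defn}

\begin{fact}[Ideals]\label{fact:ideal}\hfill
\begin{enumerate}
\item We have $u\in\Id u$, and any two elements of $\Id u$ have a common reduct.
\item $U$-convertible terms have the same ideal.
\item If some $u_i$ is live, then $\Id{f(u_1,\dots,u_n)}$ is the set of terms that reduce to some $f(w_1,\dots,w_n)$ with $w_j\in\Id{u_j}$ for all $j$.
\end{enumerate}
\end{fact}

The first two points follow from the confluence of $\ured$, and the third from Lemma~\ref{lem:rigid}.1.

\begin{defn}[Tree of a term]
The \emph{tree} $\tr u$ of a term $u$ is defined corecursively. If $u$ is a variable, $\tr u$ is that variable. Otherwise, let $f(u_1,\dots,u_n)$ be a rigid $U$-reduct of $u$. The root of $\tr u$ has the symbol $f$, and its children are $\tr{u_1},\dots,\tr{u_n}$. If $u$ is ground, the root is also labelled by the $\approx$-class of $u$ and by $\Id u$.
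\end{defn}

Two $U$-convertible rigid terms have the same head and $U$-convertible arguments. So $\tr u$ is well defined, and invariant under $U$-steps. By a \emph{tree} we always mean the tree of a term; trees are ranged over by $A,B,C,\dots$, and their equality includes the labels. For ground trees we can thus write $A\approx B$ and $\Id A$.

\paragraph{Computing with Trees.}
We shall use the following observations freely.
\begin{itemize}
\item If $u$ is $n$-rigid, then $u$ and $\tr u$ have the same positions and symbols up to depth $n$, and $\tr u|_p=\tr{u|_p}$ at those positions. We identify a $U$-normal term with its tree.
\item The tree of a dead term is its $U$-normal form, while the tree of a live ground term has an infinite branch. Accordingly, a tree is \emph{dead} if it is finite and ground, and \emph{live} otherwise. We write $\Live(A)$ for the prefix-closed set of positions $p$ such that $A|_p$ is live.
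\item In a term, everything strictly above a live subterm is rigid. So, if $u|_p$ and $v$ are live, $\tr{u[v]_p}$ is obtained from $\tr u$ by grafting $\tr v$ at $p$ and updating the labels above $p$. The new labels are determined by $\tr u$ and $\tr v$, because $\approx$ is a congruence and by Fact~\ref{fact:ideal}.3. This defines $A[B]_p$ for $p\in\Live(A)$ and $B$ live.
\item A substitution is \emph{live} if its values are. A tree has finitely many occurrences of variables, so grafting defines $A\theta$ for every live substitution $\theta$ of trees. On trees of terms it agrees with ordinary live substitution.
\end{itemize}

\section{Reduction on Trees}\label{sec:trees}

\subsection{Tree Steps}

\begin{defn}[Tree rules and tree steps]\label{def:step}
Let $\ell\to r$ be a rule of $\R$, and let $\delta$ replace some of its variables by ground terms. If $\lambda=\ell\delta$ is $U$-normal and not ground, then $(\lambda,\rho)$ is a \emph{tree rule}, where $\rho=\tr{r\delta}$. A \emph{tree step} at $p$ has the form
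\[\varphi\colon\ A[\lambda\theta]_p\tred A[\rho\theta]_p\]
with $(\lambda,\rho)$ a tree rule, $p\in\Live(A)$ and $\theta$ live. Its \emph{pattern} $\pat(\varphi)$ is the set of all $pq$ where $q$ is a live function position of $\lambda$. A tree step $A\tred B$ is \emph{admissible} if $A$ and $B$ are ground and $A\approx B$.
\end{defn}

Since $\R$ is non-erasing, $\rho$ contains a variable. Hence $\rho\theta$ is live, the definition makes sense, and \textbf{a tree step never turns a live subtree into a dead one}. Note also that every live subterm of $\lambda$ contains a variable.

Tree steps are closed under live substitution and grafting. Each of them is the image under $\tr{\cdot}$ of a step at the same position. So, by saturation, a ground step $A\tred B$ at $p$ is admissible exactly when $A|_p\approx B|_p$.

\begin{lem}[Monotonicity]\label{lem:mono}
If $A\tred B$ and $A$ is ground, then $\Id A\subseteq\Id B$.
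\end{lem}
\begin{proof}
Write $A=\tr{u[\ell\delta\sigma]_p}$ and $B=\tr{u[r\delta\sigma]_p}$, with $\sigma$ live and $\ell\delta$ as in Definition~\ref{def:step}. In the first term no $U$-step can ever occur strictly above a value of $\sigma$, and the ground subterms of $\ell\delta$ are $U$-normal. So its $U$-reducts have the form $u'[\ell\delta\sigma']_p$, where only the context and the substitution have been reduced. Such a term rewrites to $u'[r\delta\sigma']_p$, which is a $U$-reduct of $u[r\delta\sigma]_p$.
\end{proof}

\subsection{From Steps on Terms to Steps on Trees}

We now show that one step on terms becomes \emph{at most one} step on trees, possibly in the opposite direction (Theorem~\ref{thm:sim}). The next lemma runs the process of Example~\ref{ex:descend} in general.

\begin{lem}[Three outcomes]\label{lem:three}
Let $u\leftrightarrow^= v$, and let $\theta$ be a ground substitution of terms with $u\theta\approx v\theta$. At least one of the following holds.
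\begin{enumerate}
\item $\tr u=\tr v$.
\item $\tr u\tred\tr v$ or $\tr v\tred\tr u$.
\item There is a ground root step $d\mapsto e$, with $d$ $U$-normal and $d\approx e$, such that $u$ and $v$ $U$-reduce, in one order or the other, to terms $w[d]_p$ and $w[e]_p$.
\end{enumerate}
\end{lem}
\begin{proof}
We build $U$-sequences $u=u_0\ured^* u_1\ured^*\cdots$ and $v=v_0\ured^* v_1\ured^*\cdots$ with $u_i\leftrightarrow^= v_i$. If $u_i=v_i$ we stop, and Point~1 holds. Otherwise one of the two terms, the \emph{source}, rewrites to the other, the \emph{target}, at a position $p_i$, by a rule $\ell_i\to r_i$ and a substitution $\sigma_i$. Since $u_i\theta\approx v_i\theta$, saturation gives
\begin{equation}\label{eq:classes}
(u_i|_q)\theta\approx(v_i|_q)\theta\qquad\text{for all } q\le p_i.
\end{equation}
Let $\delta_i$ be the restriction of $\sigma_i$ to the variables with a dead value. If $\ell_i\delta_i$ is $U$-normal, we stop: Point~3 holds if this term is ground, and Point~2 holds if it is not.

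Otherwise we contract a $U$-redex of least depth in the source. It is not strictly above $p_i$, because $\ell_i\sigma_i$ is not $U$-normal. There are three cases.
\begin{enumerate}
\item[(a)] It is disjoint from $p_i$. We contract it in the target too.
\item[(b)] It lies in the value of a variable of $\ell_i$. We contract all its copies in the target.
\item[(c)] It is at a function position of $\ell_i$. Then we have an instance of a critical peak. We leave the target unchanged, and continue with the corresponding instance of a step that closes the critical pair, if the pair is not trivial.
\end{enumerate}
In cases (a) and (b) we keep the direction, the position and the rule, using left-linearity. In all cases $p_i\le p_{i+1}$.

Suppose that the process never stops; we prove Point~1. Call a side \emph{busy} if it is the source infinitely often. At least one side is busy.

\smallskip\noindent\emph{Claim 1: the sequence on a busy side is fair.}
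If a $U$-redex at depth $n$ were never contracted, infinitely many steps would occur at depth at most $n$, against Lemma~\ref{lem:prod}.

\smallskip\noindent\emph{Claim 2: $|p_i|$ tends to infinity.}
Otherwise, by Claim~1 and Lemma~\ref{lem:rigid}, the source is $(|p_i|+H)$-rigid at some stage $i$. The values of $\delta_i$ are then dead and rigid, hence $U$-normal. A $U$-redex of $\ell_i\delta_i$ at a function position of $\ell_i$ would be a non-rigid subterm of the source. So $\ell_i\delta_i$ is $U$-normal, and the process stops.

\smallskip\noindent\emph{Claim 3: both sides are busy.}
Otherwise the direction is constant from some stage on, and we consider only later stages. Each $r_i\sigma_i$ is live. Indeed, every later $p_j$ is $p_i$ followed by a position in a $U$-reduct of $r_i\sigma_i$, and a dead term has only finitely many $U$-reducts.

Let $m_i$ be the number of function positions of $r_i$ at which $r_i\sigma_i$ has a live subterm. Cases (a) and (b) do not change this number. In case (c), the closing step ends in the outer reduct $r_i\mu$. The unifier $\mu$ affects only variables of $\ell_i$ whose values are proper subterms of the $U$-redex, and these values are dead. So $m_i$ is also the number of function positions of $r_i\mu$ at which $r_i\sigma_i$ has a live subterm. If the closing step is at position $q$ of the critical pair, then $(r_i\mu)|_q$ is an instance of $r_{i+1}$. Hence $m_{i+1}\le m_i$. The inequality is strict if $q$ is not the root, since the root is counted in $m_i$. Thus $p_i$ grows only finitely often, against Claim~2.

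\smallskip\noindent\emph{Claim 4: $\tr u=\tr v$.}
Fix $n$. By Claims~1--3 there is $i$ such that $u_i$ and $v_i$ are $n$-rigid and $|p_i|>n$. Up to depth $n$ the two terms have the same positions and symbols, hence so do the two trees. Let $q$ be such a position. The terms $u_i|_q$ and $v_i|_q$ are equal or one step apart, so they have the same variables. It remains to compare the labels when they are ground.

For $j\ge i$, the terms $u_j|_q$ follow a fair $U$-sequence, and so do the terms $v_j|_q$. If $u_j|_q=v_j|_q$ for some $j$, we are done. Otherwise $q\le p_j$ for all $j\ge i$, and the classes agree by \eqref{eq:classes}. By Claim~3, $u_j|_q\to v_j|_q$ for infinitely many $j$. So, by Lemma~\ref{lem:rigid}.3, every $U$-reduct of $u_i|_q$ reduces to a $U$-reduct of $v_i|_q$. This gives $\Id{u_i|_q}\subseteq\Id{v_i|_q}$, and the converse is symmetric.
\end{proof}

The choice of a minimal unfolding makes the third outcome harmless.

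\begin{prop}[Dead classes]\label{prop:dead}
If $d$ is dead and $d\approx e$, then $d$ and $e$ are $U$-convertible.
\end{prop}
\begin{proof}
It suffices to show that the two sides of each element $u\mapsto v$ of $E$ are both live, or else $U$-convertible. Indeed, subterms of dead terms are dead, so an $E$-conversion from $d$ can then use only elements of the second kind.

This is clear for elements of $U$. For any other element we apply Lemma~\ref{lem:three}. In the first outcome, $u$ and $v$ are both live or have the same $U$-normal form. In the second, both are live. Suppose that the third outcome holds, with the root step $d'\mapsto e'$, and let
\begin{align*}
E'&=(E\setminus\{u\mapsto v\})\cup\{d'\mapsto e'\},\\
U'&=\{\,h\mapsto h'\in U \mid d' \text{ is not a subterm of } h\,\}\cup\{d'\mapsto e'\}.
\end{align*}
The set $E'$ generates $\approx$, because $d'\approx e'$ and $u\approx v$ follows from $U$ and $d'\mapsto e'$. So it has cardinality $k$. As $d'$ is $U$-normal, $(E',U')$ is an unfolding. All the left sides removed from $U$ are strictly larger than $d'$. Hence $(E',U')$ has a smaller weight than $(E,U)$, a contradiction.
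\end{proof}

\begin{thm}[Simulation]\label{thm:sim}
If $u\leftrightarrow^= v$ and $u\theta\approx v\theta$ for some ground $\theta$, then $\tr u=\tr v$, or $\tr u\tred\tr v$, or $\tr v\tred\tr u$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:dead}, the third outcome of Lemma~\ref{lem:three} implies the first.
\end{proof}

\subsection{Peaks of Tree Steps}

Two tree steps from the same tree \emph{overlap} if the position of one belongs to the pattern of the other. Tree steps occur at live positions. So, if two steps do not overlap, either their positions are disjoint, or one step lies in the value of a variable of the other.

In both cases they form the usual \emph{square}. After the inner step, the outer one is performed by the same rule at the same position; its substitution is still live. After the outer step, the finitely many copies of the inner one are performed. If the two steps are admissible, so are all the steps in the square, as $\approx$ is a congruence.

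For overlapping steps, trees inherit one-step closedness.

\begin{prop}[Overlaps]\label{prop:overlap}
Let $\varphi\colon A\tred B$ and $\psi\colon A\tred C$ be overlapping admissible steps, and let $p$ be the shorter of their positions. There are a linear $U$-normal term $w$, a live substitution $\theta$, and tree steps $\varphi_0\colon w\tred S$ and $\psi_0\colon w\tred T$ such that:
\begin{enumerate}
\item $A|_p=w\theta$, and $\varphi,\psi$ are the instances of $\varphi_0,\psi_0$ by $\theta$, grafted at $p$;
\item every live function position of $w$ is in $\pat(\varphi_0)\cup\pat(\psi_0)$;
\item $S=T$, or $S\tred T$, or $T\tred S$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $w$ be the finite prefix of $A|_p$ made of the function positions of the two left-hand sides, with distinct variables at its frontier. A frontier position is a variable position of one of the two rules, so it holds a live tree. This defines $\theta$. A ground subterm of $w$ is a finite subtree of $A$, hence $U$-normal. Therefore $w$ is $U$-normal, and it is non-ground wherever $A|_p$ is live. So both tree rules apply to $w$ with live substitutions, which gives Points~1 and~2.

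The position of the inner step is live, so it is a function position of the rule of $\R$ underlying the outer step. Thus the two steps $s\leftarrow w\to t$ on terms, with $\tr s=S$ and $\tr t=T$, are an instance of a critical peak. Hence $s\leftrightarrow^= t$. By admissibility $S\theta\approx w\theta\approx T\theta$, and Point~3 follows from Theorem~\ref{thm:sim}.
\end{proof}

\section{Surface Reduction and the Strip Lemma}\label{sec:surface}

\subsection{Surfaces}

A \emph{surface} of a tree $A$ is a prefix-closed subset of $\Live(A)$, possibly empty or infinite. We transport surfaces along steps by tracing positions backwards.

\begin{defn}[Origin, image]
Let $\varphi\colon A\tred B$ be a step at $p$ by the rule $(\lambda,\rho)$. The \emph{origin} of a position $o\in\Live(B)$ is
\begin{itemize}
\item $o$ itself, if $p\not\le o$;
\item $p$, if $o=pq$ and $q$ is a function position of $\rho$;
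\item $p\,q_x\,o'$, if $o=p\,q\,o'$ and $\rho|_q$ is the variable $x$, occurring at $q_x$ in $\lambda$.
\end{itemize}
The \emph{image} $\varphi(P)$ of a surface $P$ of $A$ is the set of positions in $\Live(B)$ whose origin is in $P$.
\end{defn}

\begin{fact}[Images]\label{fact:image}\hfill
\begin{enumerate}
\item The set $\varphi(P)$ is a surface of $B$, and it is monotone in $P$.
\item If the position of $\varphi$ is not in $P$, then $\varphi(P)=P$.
\item The two sides of the square of non-overlapping steps give the same image of $P$.
\end{enumerate}
\end{fact}

Indeed, origins preserve the prefix order, and the two sides of a square assign the same origin to each position.

A set $Q$ of live positions of a tree $Z$ is \emph{separated} in $Z$ if $Z|_q\ne Z|_{q'}$ for all disjoint $q,q'\in Q$.

\begin{defn}[Surface reduction]
Let $P$ and $Q$ be surfaces of $A$ and $B$. We write $(A,P)\sred(B,Q)$ if there is an admissible step $\varphi\colon A\tred B$, at a position $p$ and by a rule $(\lambda,\rho)$, such that
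\begin{enumerate}
\item[\textup{(S1)}] $\pat(\varphi)\subseteq P$;
\item[\textup{(S2)}] $Q\subseteq\varphi(P)$;
\item[\textup{(S3)}] the set $\{q\in\Live(\rho)\mid pq\in Q\}$ is separated in $\rho$.
\end{enumerate}
We write $(A,P)\rhd_n B$ if $n$ surface steps lead from $(A,P)$ to some $(B,Q)$, and $(A,P)\rhd B$ if this holds for some $n\ge0$.
\end{defn}

So a step must read its pattern on the surface, and it may leave there at most one copy of each live subtree of its right-hand side. Note that $(A,P)\rhd_n B$ remains true when $P$ is enlarged.

\begin{lem}[Non-surface steps]\label{lem:internal}
Let $(A,P)\rhd_n B$, and let $\psi\colon A\tred C$ be an admissible step whose position is not in $P$. Then $(C,P)\rhd_n D$ for some $D$ such that $B\tred^* D$ by admissible steps.
\end{lem}
\begin{proof}
By induction on $n$. If $n=0$, take $D=C$. Otherwise let $\varphi\colon(A,P)\sred(A_1,P_1)$ be the first step. By (S1) and prefix closure, $\psi$ is disjoint from $\varphi$ or lies in the value of one of its variables. Complete the square, with last corner $C_1$. The copies of $\psi$ in $A_1$ are at positions outside $\varphi(P)$, hence outside $P_1$. So $(C,P)\sred(C_1,P_1)$, and we apply the induction hypothesis to each copy in turn.
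\end{proof}

\subsection{Separation Survives Overlaps}

The next lemma is what fails on plain terms in Example~\ref{ex:dup}. It holds here because every live subterm of a $U$-normal term contains a variable.

\begin{lem}[Separation]\label{lem:sep}
Let $w$ be a linear $U$-normal term, let $w\tred S$ be a step at $e$ by the rule $(\lambda,\rho)$, and let $Q$ be a surface of $S$. If the set $Q_0=\{q\in\Live(\rho)\mid eq\in Q\}$ is separated in $\rho$, then $Q$ is separated in $S$.
\end{lem}
\begin{proof}
We have $w|_e=\lambda\mu$ and $S=w[\rho\mu]_e$. The values of $\mu$ are finite, linear and non-ground, and no two of them share a variable.

First, $Z\mu=Z'\mu$ implies $Z=Z'$, for trees $Z,Z'$ over the variables of $\lambda$. We argue by induction on the number of non-ground positions of $Z$. If one of the trees is ground, so is the other, and the claim is clear. If one is a variable $x$, the other must contain $x$, and it equals $x$ because $x\mu$ is finite. Otherwise we pass to the children.

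Now suppose that $S|_q=S|_{q'}$ for disjoint $q,q'\in Q$. If $q$ is disjoint from $e$, then $S|_q=w|_q$ contains a variable that occurs only once in $S$, which is impossible. The same holds for $q'$. Neither is a prefix of $e$, since the other would then be disjoint from $e$. So $q=eo$ and $q'=eo'$, where $o,o'$ are disjoint positions of $\rho\mu$. There are two cases.
\begin{itemize}
\item Both $o$ and $o'$ are function positions of $\rho$. Then they belong to $Q_0$, and $\rho|_o=\rho|_{o'}$ by the first observation.
\item One of them, say $o$, is at or below an occurrence $o_1$ of a variable $x$ in $\rho$. Then $S|_q$ is a live subterm of $x\mu$, so it contains a variable $z$. As $z$ also occurs in $S|_{q'}$, the position $o'$ is comparable with an occurrence $o_2$ of $x$ in $\rho$. It is not strictly above $o_2$, for then the subterm $S|_{q'}$ of $x\mu$ would properly contain $x\mu$. So $o_2\le o'$. Since $z$ occurs once in $x\mu$ and $o,o'$ are disjoint, $o_1\ne o_2$. By prefix closure $o_1,o_2\in Q_0$, and $\rho|_{o_1}=x=\rho|_{o_2}$.
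\end{itemize}
Both cases contradict the separation of $Q_0$.
\end{proof}

\subsection{The Strip Lemma}

\begin{thm}[Surface strip lemma]\label{thm:strip}
Let $(A,P)\rhd B$, and let $\psi\colon A\tred C$ be admissible. Then $(C,\psi(P))\rhd D$ for some $D$ such that $B\tred^* D$ by admissible steps.
\end{thm}
\begin{proof}
By induction on $n$ such that $(A,P)\rhd_n B$. If $n=0$, take $D=C$. Otherwise we have
\[\varphi\colon(A,P)\sred(A_1,P_1)\qquad\text{and}\qquad(A_1,P_1)\rhd_{n-1}B.\]
When $\varphi$ and $\psi$ do not overlap, we call $C_1$ the last corner of their square.

\smallskip\noindent\emph{Case 1: $\varphi$ is disjoint from $\psi$, or lies in the value of a variable of $\psi$.}
The square has one step $\psi'\colon A_1\tred C_1$, and copies $\varphi_1,\dots,\varphi_m$ of $\varphi$, at disjoint positions, that lead from $C$ to $C_1$. By the induction hypothesis, $(C_1,\psi'(P_1))\rhd D$ with $B\tred^* D$.

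Let $P^j$ agree with $\psi'(P_1)$ at and below the positions of $\varphi_1,\dots,\varphi_j$, and with $\psi(P)$ elsewhere. This set is prefix-closed, since the positions of all the copies are in $\psi(P)$. At and below the position of $\varphi_j$, the sets $P^{j-1}$ and $P^j$ are translates of $P$ and $P_1$ at and below the position of $\varphi$. Elsewhere they coincide. So $\varphi_j$ is a surface step from $P^{j-1}$ to $P^j$. Finally $P^0=\psi(P)$, and $P^m\supseteq\psi'(P_1)$ by (S2) and Fact~\ref{fact:image}. Hence $(C,\psi(P))\rhd D$.

\smallskip\noindent\emph{Case 2: $\psi$ lies in the value of a variable of $\varphi$.}
The square has one step $\varphi'\colon C\tred C_1$, and copies of $\psi$ that lead from $A_1$ to $C_1$. By (S3) and prefix closure, \emph{at most one} copy is at a position in $P_1$. We first handle the other copies by Lemma~\ref{lem:internal}, which preserves the length $n-1$. We then handle the remaining one, if any, by the induction hypothesis. This gives $(C_1,P_1')\rhd D$ with $B\tred^* D$, where $P_1'$ is the image of $P_1$ under the copies.

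We check that $\varphi'\colon(C,\psi(P))\sred(C_1,P_1')$. Condition (S1) holds because $\psi$ does not affect $\pat(\varphi)$. Condition (S2) follows from $P_1\subseteq\varphi(P)$ and Fact~\ref{fact:image}. For (S3), every position in $P_1'\setminus P_1$ is strictly below a copy of $\psi$, so it does not come from a position of the right-hand side of the rule.

\smallskip\noindent\emph{Case 3: $\varphi$ and $\psi$ overlap.}
Take $p,w,\theta,S,T$ as in Proposition~\ref{prop:overlap}, so that $A_1=A[S\theta]_p$ and $C=A[T\theta]_p$. By (S1) and prefix closure, the positions of both steps are in $P$. For a live tree $Z$ over the variables of $w$, let $P_Z$ be the surface of $A[Z\theta]_p$ consisting of
\begin{itemize}
\item the positions $o\in P$ with $p\not\le o$;
\item the positions $pq$, for all live function positions $q$ of $Z$;
\item the positions $p\,q\,o$ such that $Z|_q$ is a variable, occurring at $q'$ in $w$, and $p\,q'o\in P$.
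\end{itemize}
Let $\chi$ be the instance by $\theta$, grafted at $p$, of a step $Z\tred Z'$. The origin of a function position of $Z'$ is a function position of $Z$. The origin of a position inside the value of a variable is the same position inside the value of the same variable. Therefore
\begin{equation}\label{eq:generic}
\pat(\chi)\subseteq P_Z\qquad\text{and}\qquad\chi(P_Z)=P_{Z'}.
\end{equation}
We have $P\subseteq P_w$. By (S1) and Proposition~\ref{prop:overlap}.2, every position of $P_w\setminus P$ lies in $\pat(\psi)$, strictly below the position of $\psi$. Such a position is not an origin for $\psi$. So \eqref{eq:generic} gives
\[\psi(P)=\psi(P_w)=P_T\qquad\text{and}\qquad P_1\subseteq\varphi(P_w)=P_S.\]
We now follow the alternatives of Proposition~\ref{prop:overlap}.3. The closing step is admissible in either direction, since $A_1\approx A\approx C$.
\begin{itemize}
\item $S=T$. Then $C=A_1$ and $P_1\subseteq\psi(P)$, so we take $D=B$.
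\item $S\tred T$. We get $\chi\colon A_1\tred C$. By the induction hypothesis, $(C,\chi(P_1))\rhd D$ with $B\tred^* D$. We conclude because $\chi(P_1)\subseteq\chi(P_S)=P_T$.
\item $T\tred S$. We get $\chi\colon C\tred A_1$, and we claim that $(C,P_T)\sred(A_1,P_1)$, so that we can take $D=B$. Conditions (S1) and (S2) follow from \eqref{eq:generic}. By (S3) for $\varphi$ and Lemma~\ref{lem:sep}, the set $\{q\in\Live(S)\mid pq\in P_1\}$ is separated in $S$. At the position of the closing step, $S$ has an instance of its right-hand side. Equal subtrees of that right-hand side thus yield equal subtrees of $S$, and (S3) follows. \qedhere
\end{itemize}
\end{proof}

\section{Confluence}\label{sec:confluence}

\begin{cor}[Confluence on trees]\label{cor:trees}
Admissible tree reduction is confluent.
\end{cor}
\begin{proof}
Let $A\tred B$ and $A\tred^* C$ by admissible steps. The first step is a surface step from $(A,\Live(A))$ to $(B,\emptyset)$. Applying Theorem~\ref{thm:strip} along $A\tred^* C$, we obtain a surface $P$ and a tree $D$ with $(C,P)\rhd D$ and $B\tred^* D$. We conclude by Fact~\ref{fact:ars}.2.
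\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ and $N$ be convertible terms. We may assume that they are ground, by regarding their variables as new constants. By Lemma~\ref{lem:sat}, $M\approx N$ for a saturated congruence $\approx$ that has a presentation. We apply Sections~\ref{sec:unfold}--\ref{sec:surface} to this congruence.

The terms $M$ and $N$ are connected by a conversion whose terms are all $\approx$-equivalent. By Theorem~\ref{thm:sim}, $\tr M$ and $\tr N$ are connected by admissible tree steps. By Corollary~\ref{cor:trees} they have a common reduct $D$. By Lemma~\ref{lem:mono},
\[M\in\Id M\subseteq\Id D\qquad\text{and}\qquad N\in\Id N\subseteq\Id D.\]
So $M$ and $N$ have a common reduct, by Fact~\ref{fact:ideal}.1.
\end{proof}

Erasing rules can be added modularly, provided that they play no part in the non-trivial overlaps.

\begin{cor}[Adding erasing rules]\label{cor:erasing}
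Let $\R_1$ be finite, left-linear, non-erasing and one-step closed, and let $\R_2$ be left-linear. If every critical pair of $\R_1\cup\R_2$ that involves a rule of $\R_2$ is trivial, then $\R_1\cup\R_2$ is confluent.
\end{cor}
\begin{proof}
Two left-linear systems commute if all the critical pairs between them are trivial; this is a special case of Toyama's commutation theorem \cite{Toyama88}. So $\R_2$ is confluent and commutes with $\R_1$, which is confluent by Theorem~\ref{thm:main}. By the Hindley--Rosen lemma \cite{Rosen73}, the union of two commuting confluent relations is confluent.
\end{proof}

\section{Conclusions and Related Work}\label{sec:concl}

\subsection{Discussion: Duplication and Erasure}

Duplication has been the known obstacle in L\'evy's problem, since for linear systems (L3) is a special case of Huet's strong closedness \cite{Huet80}. Theorem~\ref{thm:main} shows that duplication alone cannot produce a finite counterexample to (L2) or (L3). By Corollary~\ref{cor:erasing}, such a counterexample needs an erasing rule that generates or closes a non-trivial critical pair.

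Our proof breaks at a precise point in that case. With a rule $\sy k(z)\to\sy n$, a live subterm can become dead. Suppose that $\sy g(\sy n)$ is live, and that a surface step has the right-hand side $\sy h(\sy g(x),\sy g(y))$, with both occurrences of $\sy g$ on the surface. If the values of $x$ and $y$ both reduce to $\sy n$, the right-hand side becomes $\sy h(\sy g(\sy n),\sy g(\sy n))$, and separation is lost. We do not know how to restore it.

Condition (L1) raises a different issue. With parallel closing steps, the process of Lemma~\ref{lem:three} branches, and we have no analogue of Theorem~\ref{thm:sim}. Extending the method to erasure and to binders is what would be needed before it can be used on calculi such as the computational core.

\subsection{Technical Contributions}

The proof has two parts, which meet in Proposition~\ref{prop:overlap}.
\begin{itemize}
\item A \emph{minimal unfolding} removes ground redexes from left-hand sides while preserving one-step closedness. Minimality of the presentation gives productivity, and minimality of the weight makes all admissible computation on dead terms trivial. Steps that descend forever become equalities of ideals.
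\item \emph{Surface reduction} contains every admissible step and is stable under projection. It takes over the role that parallel reduction has in Huet's proof.
\end{itemize}

\subsection{Related Work}

\paragraph{Earlier Answers to L\'evy's Problem.}
The closest work is by Oyamaguchi and Ohta \cite{OO97,OO04}. They allow closing steps from the outer to the inner reduct, under side conditions which, roughly, keep these steps from lying deeper than the inner redex or below it. They cover erasing rules and some parallel closings, while we need no condition on positions, so the results are incomparable.

Oyamaguchi and Hirokawa \cite{OH14} give another partial answer. Their critical-pair-closing systems, developed further with Nagele and van Oostrom \cite{HNOO19}, reduce confluence to that of a closing subsystem whose duplicating rules are relatively terminating. Huet's criterion has also been extended by Toyama \cite{Toyama88} and van Oostrom \cite{vO97}, and by means of parallel and simultaneous critical pairs \cite{Gramlich96,Okui98,SH24}.

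\paragraph{Other Related Work.}
Surface reduction is due to Simpson \cite{Simpson05}. Its use in \cite{FGLT} to control overlapping rules is the starting point of Section~\ref{sec:surface}. In both works the surface is fixed by the syntax, whereas ours is chosen along the reduction. Confining a conversion to a finite subterm-closed set is familiar from congruence closure, and Kahrs and Smith \cite{KS16} use a device of this kind to prove uniqueness of normal forms. Ground systems with mutually irreducible left sides come from ground completion \cite{Snyder93}, where they are oriented so as to terminate; ours need not terminate. Apart from their labels, our trees are the strongly convergent limits of infinitary rewriting \cite{KKSV95}.

\begin{thebibliography}{HNOO19}

\bibitem[BN98]{BN98} F.~Baader and T.~Nipkow. \emph{Term Rewriting and All That}. Cambridge University Press, 1998.

\bibitem[DJK91]{DJK91} N.~Dershowitz, J.-P. Jouannaud, and J.~W. Klop. Open problems in rewriting. In \emph{RTA 1991}, LNCS 488. Springer, 1991. Problem~13 is also at \url{https://www.cs.tau.ac.il/~nachum/rtaloop/problems/13.html}.

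\bibitem[FGLT22]{FGLT} C.~Faggian, G.~Guerrieri, U.~de'Liguoro, and R.~Treglia. On reduction and normalization in the computational core. \emph{Mathematical Structures in Computer Science}, 32(7), 2022. Preprint on arXiv, 2021.

\bibitem[Gra96]{Gramlich96} B.~Gramlich. Confluence without termination via parallel critical pairs. In \emph{CAAP 1996}, LNCS 1059. Springer, 1996.

\bibitem[HNOO19]{HNOO19} N.~Hirokawa, J.~Nagele, V.~van Oostrom, and M.~Oyamaguchi. Confluence by critical pair analysis revisited. In \emph{CADE-27}, LNCS 11716, pages 319--336. Springer, 2019.

\bibitem[Hue80]{Huet80} G.~Huet. Confluent reductions: abstract properties and applications to term rewriting systems. \emph{Journal of the ACM}, 27(4):797--821, 1980.

\bibitem[KB70]{KB70} D.~E. Knuth and P.~B. Bendix. Simple word problems in universal algebras. In \emph{Computational Problems in Abstract Algebra}. Pergamon, 1970.

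\bibitem[KKSV95]{KKSV95} R.~Kennaway, J.~W. Klop, R.~Sleep, and F.-J. de Vries. Transfinite reductions in orthogonal term rewriting systems. \emph{Information and Computation}, 119(1), 1995.

\bibitem[KS16]{KS16} S.~Kahrs and C.~Smith. Non-$\omega$-overlapping TRSs are UN. In \emph{FSCD 2016}, LIPIcs 52, 2016.

\bibitem[New42]{Newman42} M.~H.~A. Newman. On theories with a combinatorial definition of ``equivalence''. \emph{Annals of Mathematics}, 43(2):223--243, 1942.

\bibitem[OH14]{OH14} M.~Oyamaguchi and N.~Hirokawa. Confluence and critical-pair-closing systems. In \emph{3rd International Workshop on Confluence}, 2014.

\bibitem[Oku98]{Okui98} S.~Okui. Simultaneous critical pairs and Church--Rosser property. In \emph{RTA 1998}, LNCS 1379. Springer, 1998.

\bibitem[OO97]{OO97} M.~Oyamaguchi and Y.~Ohta. A new parallel closed condition for Church--Rosser of left-linear term rewriting systems. In \emph{RTA 1997}, LNCS 1232. Springer, 1997.

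\bibitem[OO04]{OO04} M.~Oyamaguchi and Y.~Ohta. On the open problems concerning Church--Rosser of left-linear term rewriting systems. \emph{IEICE Transactions on Information and Systems}, E87-D(2), 2004.

\bibitem[Oos97]{vO97} V.~van Oostrom. Developing developments. \emph{Theoretical Computer Science}, 175(1):159--181, 1997.

\bibitem[Ros73]{Rosen73} B.~K. Rosen. Tree-manipulating systems and Church--Rosser theorems. \emph{Journal of the ACM}, 20(1):160--187, 1973.

\bibitem[SH24]{SH24} K.~Shintani and N.~Hirokawa. Compositional confluence criteria. \emph{Logical Methods in Computer Science}, 20(1):6:1--6:28, 2024.

\bibitem[Sim05]{Simpson05} A.~Simpson. Reduction in a linear lambda-calculus with applications to operational semantics. In \emph{RTA 2005}, LNCS 3467. Springer, 2005.

\bibitem[Sny93]{Snyder93} W.~Snyder. A fast algorithm for generating reduced ground rewriting systems from a set of ground equations. \emph{Journal of Symbolic Computation}, 15(4), 1993.

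\bibitem[Ter03]{Terese} Terese. \emph{Term Rewriting Systems}. Cambridge University Press, 2003.

\bibitem[Toy88]{Toyama88} Y.~Toyama. Commutativity of term rewriting systems. In \emph{Programming of Future Generation Computers II}, pages 393--407. North-Holland, 1988.

\end{thebibliography}

\end{document}
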